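\documentclass[10pt,journal,a4paper,oneside,twocolumn]{IEEEtran}

\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A One-slot Drift Proof of the Stability of\\ Fast Adaptive S-ALOHA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random access for bursty Machine-to-Machine (M2M) traffic needs a backlog estimate that reacts quickly. The Fast Adaptive S-ALOHA (FASA) scheme of Wu, Zhu, La, Liu, and Zhang obtains one by taking larger steps during runs of idle or collision slots. They proved that FASA is geometrically ergodic at every arrival rate below $e^{-1}$, handling its memory through multi-slot drifts. We give a short proof that uses the drift over a single slot. After an explicit bounded correction is added to the estimate, the memory affects only two weights in the update, and both are at least one. The Euclidean norm of the backlog and the corrected estimation error is then a Lyapunov function, for all arrival rates below $e^{-1}$ and all parameters of the scheme. The proof also gives a geometric bound on the total variation distance to the steady state.
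\end{abstract}

\section{Introduction}\label{sec:introd}

\IEEEPARstart{I}{n} event-driven Machine-to-Machine (M2M) communication, one event can wake up many devices, which then compete for a single random access channel. With slotted ALOHA (S-ALOHA), the base station (BS) controls this competition by announcing a transmission probability. The best choice is the reciprocal of the backlog, a quantity that the BS has to estimate from channel feedback.

An estimate that moves in steps of fixed size is slow to follow a burst. Wu, Zhu, La, Liu, and Zhang \cite{Wu2012} proposed Fast Adaptive S-ALOHA (FASA), in which the step grows with the length of the current run of idle slots or collisions. Their main result \cite[Theorem~2]{Wu2012} is that FASA is geometrically ergodic whenever the arrival rate is below $e^{-1}$.

Two difficulties make their proof long. The first is memory: the drift of the estimate depends on the current run, and may point the wrong way. They average it over $T$ slots by comparison with a virtual sequence. The second is that the piecewise linear Lyapunov function, taken from \cite{Tsitsiklis1987}, has corners. It calls for a second, longer time scale and five cases, for whose details \cite{Wu2012} refers to \cite{Tsitsiklis1987}.

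In this paper, we prove the same theorem without meeting either difficulty. We credit the estimate in advance with the steps that the current run would still be expected to produce at the optimal load. The corrected estimate $M_t$ obeys an exact one-slot identity, which shows that its limiting drift has the right sign in \emph{every} state of the memory. With $N_t$ denoting the backlog, the Lyapunov function is
\[
\sqrt{N_t^2+(M_t-N_t)^2}.
\]
It does not depend on the arrival rate, and its drift is negative by an elementary inequality for the exponential function. No virtual sequence, averaging, or large deviation bound is needed. We use no lemma of \cite{Wu2012} or \cite{Tsitsiklis1987}; the only result quoted is the textbook drift criterion for geometric ergodicity.

Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:model} fixes the model. Section~\ref{sec:fasa} recalls FASA and introduces the corrected estimate. The theorem is proved in Section~\ref{sec:stability}, and Section~\ref{sec:conclusions} concludes. Four short appendices prove the lemmas.

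\section{Related Work}\label{sec:related}

\subsubsection*{Adaptive S-ALOHA Schemes}
Hajek and van Loon \cite{HajekVanLoon1982} stabilized S-ALOHA by multiplicative updates of the transmission probability. Kelly \cite{Kelly1985} studied additive updates of a backlog estimate with fixed steps, and Rivest's pseudo-Bayesian scheme \cite{Rivest1987} is of this kind. FASA first appeared in \cite{WuPrelim}, with an approximate analysis. We treat the version with bounded steps, whose stability was proved in \cite{Wu2012} (see also \cite{Wu2013}). Our comparisons refer to the text of \cite{Wu2012}, and we know of no proof by a different route.

\subsubsection*{Drift Analysis of S-ALOHA}
Hajek \cite{Hajek1982} showed how negative drift yields exponential bounds on hitting times. Tsitsiklis \cite{Tsitsiklis1987} combined these bounds with a piecewise linear function of the backlog and the estimation error to analyze Rivest's scheme. His function is still the starting point of the recent proof sketch for delayed feedback in \cite{InceUysal2026}. Mikhailov \cite{Mikhailov1988} gave stability conditions in terms of the limiting drift vector field. Foss, Hajek, and Turlikov \cite{FossHajekTurlikov} treated binary feedback by fluid limits and a smoothed piecewise linear function. We keep the coordinates of Tsitsiklis, but measure them with a smooth norm.

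\subsubsection*{Correctors and Norms in Drift Analysis}
The general tools that we use are known. Adding a solution of Poisson's equation to cancel a rapidly varying component is the perturbed test function method \cite{Kushner1984,GlynnMeyn1996}; see \cite{Castiel} for Poisson's equation in queue-based random access. Euclidean norms are common Lyapunov functions for queues \cite{EryilmazSrikant2012}, and the passage from a negative drift to an exponential one follows \cite{Hajek1982}. What we add is Lemma~\ref{lem:identity}, by which an explicit corrector computed at the optimal load works at all loads, and the inequality of Lemma~\ref{lem:inequality}.

\section{System Model}\label{sec:model}

The model is that of \cite{Wu2012}. We write $I(\cdot)$ for an indicator and $u\wedge v$ for $\min\{u,v\}$.

\subsection{S-ALOHA Based Random Access}
At the start of slot $t\in\mathbb{Z}_+$, there are $N_t$ backlogged devices, and the BS holds an estimate $\hat N_t\geq1$. Each of these devices transmits independently with probability $1/\hat N_t$. The outcome $Z_t$ is $0$ (idle), $1$ (success), or $c$ (collision) when the number of transmissions is zero, one, or larger. Put $I_{i,t}=I(Z_t=i)$. If $A_t$ devices become active in slot $t$, then
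\begin{equation}\label{eq:N}
N_{t+1}=N_t+A_t-I_{1,t}.
\end{equation}
For an offered load $\rho\geq0$, define
\begin{gather*}
q_0(\rho)=e^{-\rho},\qquad q_1(\rho)=\rho e^{-\rho},\\
q_c(\rho)=1-(1+\rho)e^{-\rho}.
\end{gather*}
The function $q_0$ decreases and $q_c$ increases. At the optimal load $\rho=1$, their values are $q_0^*=e^{-1}$ and $q_c^*=1-2e^{-1}<e^{-1}$.

\subsection{Traffic Model}
The traffic is interrupted Poisson. The $A_t$ are i.i.d., and $A_t$ is independent of $Z_t$ and the past. With probability $\theta$ it is a Poisson variable of mean $\lambda$, and otherwise it is zero. Thus $E[A_t]=\bar\lambda=\theta\lambda$, and $E[e^{zA_t}]<\infty$ for every $z$.

\section{Fast Adaptive S-ALOHA}\label{sec:fasa}

\subsection{Update Rule of FASA}
Fix $\nu>0$, $\eta>0$, and an integer $k_m>1$. For $i\in\{0,c\}$, let $L_{i,t}$ count the consecutive slots of type $i$ just before slot $t$, up to a maximum of $k_m$:
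\begin{equation}\label{eq:L}
L_{i,t+1}=I_{i,t}\,[(L_{i,t}+1)\wedge k_m].
\end{equation}
At most one counter is nonzero, so both are determined by $K_t=L_{c,t}-L_{0,t}$. In the $j$th slot of a run, FASA takes a step of size
\begin{align*}
s_0(j)&=1+h_0(\nu)(j\wedge k_m)^\nu,\\
s_c(j)&=(e-2)^{-1}+h_c(\nu)(j\wedge k_m)^\nu,
\end{align*}
downwards for idle slots and upwards for collisions:
\begin{align}\label{eq:Nhat}
\hat N_{t+1}=\max\{1,\ \hat N_t&+I_{c,t}\,s_c(L_{c,t}+1)\nonumber\\
&-I_{0,t}\,s_0(L_{0,t}+1)\}.
\end{align}
The coefficients chosen in \cite{Wu2012} are
\begin{equation}\label{eq:h}
h_i(\nu)=\frac{\eta}{q_i^*\,\mu(\nu,q_i^*,k_m)},\qquad i\in\{0,c\},
\end{equation}
where $\mu(\nu,q,k_m)=\sum_{j\geq1}(j\wedge k_m)^\nu q^{j-1}(1-q)$.

Each $s_i$ is nondecreasing, is constant from $k_m$ on, and takes values in $[1,\bar s]$, where $\bar s=\max_i s_i(k_m)$. Since $q_c^*/(e-2)=q_0^*=e^{-1}$, the choice \eqref{eq:h} says exactly that
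\begin{equation}\label{eq:balance}
(1-q_i^*)\sum_{j\geq1}(q_i^*)^j s_i(j)=e^{-1}+\eta,\quad i\in\{0,c\}.
\end{equation}

\subsection{The Corrected Estimate}
For $i\in\{0,c\}$ and $l\in\mathbb{Z}_+$, let
\begin{equation}\label{eq:g}
g_i(l)=\sum_{j\geq1}(q_i^*)^j s_i(l+j)\in[0,\bar s].
\end{equation}
This is the expected sum of the remaining steps in a run that has lasted $l$ slots, if each slot extends the run with probability $q_i^*$. The \emph{corrected estimate} is
\[
M_t=\hat N_t+g_c(L_{c,t})-g_0(L_{0,t}).
\]
It stays within $\bar s$ of $\hat N_t$, and is used only in the analysis.

\begin{lemma}\label{lem:identity}
There are bounded functions $w_0,w_c\geq1$ such that, on every sample path,
\begin{align}\label{eq:identity}
M_{t+1}-M_t={}&w_c(L_{c,t})\,(I_{c,t}-q_c^*)\nonumber\\
&-w_0(L_{0,t})\,(I_{0,t}-q_0^*)+R_t,
\end{align}
where $0\leq R_t\leq\bar s\,I_{0,t}\,I(\hat N_t<1+\bar s)$.
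\end{lemma}

\noindent\emph{Proof:} See Appendix~\ref{app:identity}.

\smallskip
The term $R_t$ comes from the floor at $1$ in \eqref{eq:Nhat}. Apart from it, $M_t$ compares each outcome with its optimal frequency, and the memory only sets the weights of the two comparisons.

\section{Stability Analysis of FASA}\label{sec:stability}

By \eqref{eq:N}--\eqref{eq:Nhat}, $X_t=(N_t,\hat N_t,K_t)$ is a Markov chain on $\mathbb{Z}_+\times[1,\infty)\times\{-k_m,\ldots,k_m\}$. Denote its kernel by $P$. In \cite{Wu2012}, the chain is restricted to the countably many states reachable from $(0,1,0)$. We allow any initial state. Let $x^*=(0,1,-k_m)$, the state of the system after a long silence.

\begin{theorem}[{\cite[Theorem~2]{Wu2012}}]\label{thm:main}
Let $0<\bar\lambda<e^{-1}$ and $k_m>1$, and let $h_0(\nu)$, $h_c(\nu)$ be as in \eqref{eq:h}. Then $X_t$ is geometrically ergodic. More precisely, it has a unique stationary distribution $\pi$, and there are $C<\infty$ and $r<1$ such that, for every $x=(n,\hat n,k)$ and $t\geq0$,
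\begin{equation}\label{eq:tv}
\|P^t(x,\cdot)-\pi\|_{\rm TV}\leq C^{\,n+\hat n}\,r^t.
\end{equation}
Moreover, from every initial state, $\tau=\min\{t\geq1:X_t=x^*\}$ satisfies $E[e^{\epsilon\tau}]<\infty$ for some $\epsilon>0$.
\end{theorem}

The last assertion implies the property established in \cite{Wu2012}, namely that the return time to a large bounded set is of exponential type. We will apply the following special case of Theorems~15.0.1 and~15.2.6 of Meyn and Tweedie \cite{MeynTweedie}.

\begin{proposition}\label{prop:MT}
Let a Markov kernel $P$ have a state $x^*$ that is reached with positive probability from every state, with $P(x^*,x^*)>0$. Let $Q$ be a measurable set with $\inf_{x\in Q}P^T(x,x^*)>0$ for some $T\geq1$. Suppose that a finite measurable function $W\geq1$ satisfies
\begin{equation}\label{eq:V4}
PW(x)\leq\gamma W(x)+\beta I(x\in Q)
\end{equation}
for all $x$, where $\gamma<1$ and $\beta<\infty$. Then $P$ has a unique stationary distribution $\pi$, and $\|P^t(x,\cdot)-\pi\|_{\rm TV}\leq C'W(x)r^t$ for some constants $C'<\infty$ and $r<1$. From each state, the return time to $x^*$ has a finite exponential moment.
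\end{proposition}

\noindent\emph{Proof of Theorem~\ref{thm:main}:}
We compute the one-slot drifts of $N_t$ and $M_t$ (Step~1), deduce that a Euclidean norm has negative drift (Step~2), and apply Proposition~\ref{prop:MT} (Step~3).

Throughout, probabilities and expectations are conditioned on $X_t=x=(n,\hat n,k)$. We put
\[
\rho=n/\hat n,\qquad \delta=e^{-1}-\bar\lambda>0,
\]
and $Q_B=\{x:n+\hat n\leq B\}$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $n+\hat n\to\infty$, uniformly in $\rho$ and $k$.

\subsection*{Step 1 - One-slot Drifts}
We need the usual Poisson approximation (cf.\ \cite{HajekVanLoon1982}), for the current slot only.

\begin{lemma}\label{lem:poisson}
For $i\in\{0,1,c\}$, $\Pr(Z_t=i)=q_i(\rho)+o(1)$.
\end{lemma}

\noindent\emph{Proof:} See Appendix~\ref{app:poisson}.

\smallskip
We also have $0\leq E[R_t]\leq\bar s\,e^{-n/\hat n}I(\hat n<1+\bar s)=o(1)$. Taking expectations in \eqref{eq:N} and \eqref{eq:identity} therefore gives
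\begin{equation}\label{eq:drifts}
\begin{aligned}
E[N_{t+1}-N_t]&=a+o(1),\\
E[M_{t+1}-M_t]&=b+o(1),
\end{aligned}
\end{equation}
with the bounded quantities
\begin{equation}\label{eq:ab}
\begin{aligned}
a&=\bar\lambda-q_1(\rho),\\
b&=w_c\,[q_c(\rho)-q_c^*]+w_0\,[q_0^*-q_0(\rho)].
\end{aligned}
\end{equation}
Here $w_i$ stands for $w_i(L_{i,t})\geq1$.

\subsection*{Step 2 - Drift of the Lyapunov Function}
With $\|\cdot\|$ the Euclidean norm, define
\[
Y_t=(N_t,\ M_t-N_t),\qquad V(X_t)=\|Y_t\|.
\]
Write $y=Y_t$ and $\Delta=Y_{t+1}-Y_t$. Then
\begin{equation}\label{eq:y}
y=\hat n\,(\rho,\ 1-\rho)+O(1),
\end{equation}
so $\|y\|\to\infty$ as $n+\hat n\to\infty$. Since $|N_{t+1}-N_t|\leq A_t+1$ and $|M_{t+1}-M_t|\leq3\bar s$,
\begin{equation}\label{eq:U}
\|\Delta\|\leq U:=2A_t+2+3\bar s.
\end{equation}
By \eqref{eq:drifts}, $E[\Delta]=(a,\ b-a)+o(1)$. The next lemma says that this vector points inwards at every load.

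\begin{lemma}\label{lem:inequality}
For all $\rho\geq0$ and all $w_0,w_c\geq1$, the quantities in \eqref{eq:ab} satisfy
\begin{equation}\label{eq:key}
\rho a+(1-\rho)(b-a)\leq-\frac{\delta}{3}\,(\rho+|1-\rho|).
\end{equation}
\end{lemma}

\noindent\emph{Proof:} See Appendix~\ref{app:inequality}.

\smallskip
From \eqref{eq:y} we have $\hat n(\rho+|1-\rho|)\geq\|y\|-O(1)$, and hence
\begin{align*}
\langle y,E[\Delta]\rangle&=\hat n\,[\rho a+(1-\rho)(b-a)]+o(\|y\|)\\
&\leq-\frac{\delta}{3}\|y\|+o(\|y\|).
\end{align*}
Let $D=V(X_{t+1})-V(X_t)$. For $y\neq0$, concavity of the square root gives $D\leq(\|y+\Delta\|^2-\|y\|^2)/(2\|y\|)$, so
\[
E[D]\leq\frac{\langle y,E[\Delta]\rangle}{\|y\|}+\frac{E[U^2]}{2\|y\|}\leq-\frac{\delta}{3}+o(1).
\]
We can thus fix an integer $B\geq1$ such that
\begin{equation}\label{eq:negdrift}
E[D]\leq-\delta/4\qquad\text{for all }x\notin Q_B.
\end{equation}

\subsection*{Step 3 - Geometric Ergodicity}
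We have $|D|\leq U$, and $e^u\leq1+u+u^2e^{|u|}$ for all real $u$. For $0<\alpha\leq1$ and $x\notin Q_B$, \eqref{eq:negdrift} therefore yields
\[
E[e^{\alpha D}]\leq1-\alpha\delta/4+\alpha^2E[U^2e^{U}]=:\gamma.
\]
The last expectation is finite and does not depend on $x$. Choose $\alpha$ so small that $\gamma<1$, and let $W=e^{\alpha V}$. Then $PW\leq\gamma W$ outside $Q_B$. On $Q_B$, the function $PW\leq W\,E[e^{U}]$ is bounded. This proves \eqref{eq:V4} with $Q=Q_B$.

The set $Q_B$ is infinite, so we check that $x^*$ can be reached from it uniformly.

\begin{lemma}\label{lem:small}
For every integer $B\geq1$, there is a $T\geq1$ with $\inf_{x\in Q_B}P^T(x,x^*)>0$.
\end{lemma}

\noindent\emph{Proof:} See Appendix~\ref{app:small}.

\smallskip
Every state lies in some $Q_B$, so every state leads to $x^*$. Also $P(x^*,x^*)=\Pr(A_t=0)>0$. Proposition~\ref{prop:MT} now gives the theorem, where \eqref{eq:tv} follows from $V(x)\leq2n+\hat n+\bar s$ and $n+\hat n\geq1$.
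\hfill$\blacksquare$

\section{Conclusions}\label{sec:conclusions}
We have shown that the stability of FASA at all arrival rates below $e^{-1}$ follows from the drift over one slot. A bounded correction reduces the memory to two weights, and one inequality covers all their values and all loads. The power law form of the steps played no role: the proof applies to any steps $s_0,s_c\geq1$ that are nondecreasing, constant from $k_m$ on, and satisfy \eqref{eq:balance}.

\appendices

\section{Proof of Lemma~\ref{lem:identity}}\label{app:identity}
Fix $i\in\{0,c\}$ and drop it from the notation, writing $q=q_i^*$, $l=L_{i,t}$, $l'=L_{i,t+1}$, and $J=I_{i,t}$. By \eqref{eq:g} and \eqref{eq:balance},
\[
s(l+1)+g(l+1)=g(l)/q,\qquad(1-q)g(0)=e^{-1}+\eta.
\]
The function $g$ is constant from $k_m$ on, so $g(l')=g(l+1)$ if $J=1$, while $g(l')=g(0)$ if $J=0$. Therefore
\begin{align}\label{eq:onerun}
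&J\,s(l+1)+g(l')-g(l)\nonumber\\
&\quad=J\,g(l)/q+(1-J)\,g(0)-g(l)\nonumber\\
&\quad=w(l)\,(J-q)+e^{-1}+\eta,
\end{align}
where $w(l)=g(l)/q-g(0)$ is bounded. Since $g$ is nondecreasing and $q\leq e^{-1}$,
\[
w(l)\geq(1-q)g(0)/q=(e^{-1}+\eta)/q\geq1.
\]
Subtract \eqref{eq:onerun} for $i=0$ from \eqref{eq:onerun} for $i=c$. The constants cancel, and we obtain \eqref{eq:identity}, with $R_t$ the amount added by the maximum in \eqref{eq:Nhat}. This amount lies in $[0,\bar s]$, and vanishes unless $Z_t=0$ and $\hat N_t<1+\bar s$.

\section{Proof of Lemma~\ref{lem:poisson}}\label{app:poisson}
It is enough to treat $i=0,1$, and sequences of states with $n+\hat n\to\infty$ along which $\rho$ has a limit $\rho_\infty\in[0,\infty]$. The two probabilities are
\[
(1-1/\hat n)^n\qquad\text{and}\qquad\rho\,(1-1/\hat n)^{n-1},
\]
the second being zero for $n=0$. If $\rho_\infty<\infty$, then $\hat n\to\infty$, and they converge to $q_0(\rho_\infty)$ and $q_1(\rho_\infty)$. If $\rho_\infty=\infty$, they are at most $e^{-\rho}$ and $\rho e^{1-\rho}$, and converge to zero. In both cases, $q_0(\rho)$ and $q_1(\rho)$ have the same limits.

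\section{Proof of Lemma~\ref{lem:inequality}}\label{app:inequality}
Put $u=1-\rho\leq1$. Both brackets in \eqref{eq:ab} have the sign of $-u$, so lowering the weights to $1$ can only increase $ub$. Thus
\begin{align*}
ub&\leq u\,[3e^{-1}-(2+\rho)e^{-\rho}]=e^{-1}u\,[3-(3-u)e^u],\\
a&=-\delta+e^{-1}[1-(1-u)e^u].
\end{align*}
The left side of \eqref{eq:key} equals $(1-2u)a+ub$. Because $(1-2u)(1-u)+u(3-u)=1+u^2$, it is at most
\begin{equation}\label{eq:bound}
-\delta(1-2u)-e^{-1}\big[(1+u^2)e^u-1-u\big].
\end{equation}

If $u\leq0$, the bracket is nonnegative since $e^u\geq1+u$, and $1-2u=\rho+|1-\rho|$. This gives \eqref{eq:key}.

If $0\leq u\leq1$, the bracket is at least $\frac32u^2$, and $e^{-1}\geq\delta$. So \eqref{eq:bound} is at most $-\delta(1-2u+\frac32u^2)\leq-\delta/3$. As $\rho+|1-\rho|=1$ here, \eqref{eq:key} holds again.

\section{Proof of Lemma~\ref{lem:small}}\label{app:small}
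Let $G=\lceil B\bar s\rceil$ and $T=2B+G+k_m$, and start from $(n,\hat n,k)\in Q_B$. Condition on the event that there are no arrivals in the first $T$ slots, which has probability at least $(1-\bar\lambda)^T$. If $n\geq1$, require the first $2n-1$ outcomes to be $n-1$ pairs (collision, success), followed by one more success.

Along this path the estimate is at most $\hat n+n\bar s\leq G$. Each collision is required when at least two devices are backlogged, and so has conditional probability at least $G^{-2}$. Each success is required either just after a collision, when the estimate is at least $2$, or when one device is left. It has conditional probability at least $2^{-B}G^{-1}$. The path therefore has probability at least $(2^{-B}G^{-2})^{2B}$.

The backlog is now empty, and the remaining slots, of which there are at least $G+k_m$, are all idle. Each lowers the estimate by at least $1$ or sets it to $1$. Hence $X_T=x^*$.

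\begin{thebibliography}{99}

\bibitem{Wu2012}
H.~Wu, C.~Zhu, R.~J. La, X.~Liu, and Y.~Zhang, ``Fast adaptive S-ALOHA scheme for event-driven M2M communications,'' arXiv:1208.3029, 2012.

\bibitem{Tsitsiklis1987}
J.~N. Tsitsiklis, ``Analysis of a multiaccess control scheme,'' \emph{IEEE Trans. Autom. Control}, vol.~32, no.~11, pp. 1017--1020, 1987.

\bibitem{HajekVanLoon1982}
B.~Hajek and T.~van Loon, ``Decentralized dynamic control of a multiaccess broadcast channel,'' \emph{IEEE Trans. Autom. Control}, vol.~27, no.~3, pp. 559--569, 1982.

\bibitem{Kelly1985}
F.~P. Kelly, ``Stochastic models of computer communication systems,'' \emph{J. Roy. Statist. Soc. Ser. B}, vol.~47, no.~3, pp. 379--395, 1985.

\bibitem{Rivest1987}
R.~L. Rivest, ``Network control by Bayesian broadcast,'' \emph{IEEE Trans. Inf. Theory}, vol.~33, no.~3, pp. 323--328, 1987.

\bibitem{WuPrelim}
H.~Wu, C.~Zhu, R.~J. La, X.~Liu, and Y.~Zhang, ``Fast adaptive S-ALOHA scheme for event-driven machine-to-machine communications,'' arXiv:1202.2998, 2012.

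\bibitem{Wu2013}
H.~Wu, C.~Zhu, R.~J. La, X.~Liu, and Y.~Zhang, ``FASA: Accelerated S-ALOHA using access history for event-driven M2M communications,'' \emph{IEEE/ACM Trans. Netw.}, vol.~21, no.~6, 2013.

\bibitem{Hajek1982}
B.~Hajek, ``Hitting-time and occupation-time bounds implied by drift analysis with applications,'' \emph{Adv. Appl. Probab.}, vol.~14, no.~3, pp. 502--525, 1982.

\bibitem{InceUysal2026}
Y.~\.Ince and E.~Uysal, ``Random access with delayed feedback: Stability, delay, and age of information,'' arXiv:2611.38129, 2026.

\bibitem{Mikhailov1988}
V.~A. Mikhailov, ``Geometrical analysis of the stability of Markov chains in $R_+^n$ and its application to throughput evaluation of the adaptive random multiple access algorithm,'' \emph{Problems Inform. Transmission}, vol.~24, no.~1, pp. 47--56, 1988.

\bibitem{FossHajekTurlikov}
S.~Foss, B.~Hajek, and A.~Turlikov, ``Doubly randomised protocols for a random multiple access channel with `success-nonsuccess' feedback,'' arXiv:1304.7626.

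\bibitem{Kushner1984}
H.~J. Kushner, \emph{Approximation and Weak Convergence Methods for Random Processes, with Applications to Stochastic Systems Theory}. MIT Press, 1984.

\bibitem{GlynnMeyn1996}
P.~W. Glynn and S.~P. Meyn, ``A Liapounov bound for solutions of the Poisson equation,'' \emph{Ann. Probab.}, vol.~24, no.~2, pp. 916--931, 1996.

\bibitem{Castiel}
E.~Castiel, S.~Borst, L.~Miclo, F.~Simatos, and P.~Whiting, ``Induced idleness leads to deterministic heavy traffic limits for queue-based random-access algorithms,'' arXiv:1904.03980, 2019.

\bibitem{EryilmazSrikant2012}
A.~Eryilmaz and R.~Srikant, ``Asymptotically tight steady-state queue length bounds implied by drift conditions,'' \emph{Queueing Syst.}, vol.~72, pp. 311--359, 2012.

\bibitem{MeynTweedie}
S.~P. Meyn and R.~L. Tweedie, \emph{Markov Chains and Stochastic Stability}. Springer, 1993.

\end{thebibliography}

\end{document}
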